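\documentclass[12pt]{amsart}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=magenta]{hyperref}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{bbm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\kk}{{\mathbbm k}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\ahat}{\widehat{\alpha}}

\begin{document}

\title{Demailly's Bound and the Containment Problem in Regular Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bisui, Grifo, H\`a and Nguy$\tilde{\text{\^e}}$n asked whether every radical ideal $I$ of big height $h$ in a regular local ring $(R,\mm)$ satisfies the Harbourne--Huneke containment $I^{(r(m+h-1))}\subseteq \mm^{r(h-1)}(I^{(m)})^r$. We show that the answer is no in every regular local ring of dimension at least three, even for prime ideals, even for $r\gg0$, and even if $h-1$ in the exponent of $\mm$ is replaced by an arbitrarily small positive constant. We determine the best universal containments $I^{(n)}\subseteq\mm^b(I^{(m)})^r$ up to an error that depends only on $h$. In characteristic zero, we also show that the symbolic powers of a prime of height $h\geqslant 2$ can have orders $n+c$ for all $n$ if and only if $0\leqslant c\leqslant h-2$.
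\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Let $(R,\mm)$ be a regular local ring. For a nonzero ideal $J\subseteq R$, let $\alpha(J)$ be its \emph{order}, the largest $k$ such that $J\subseteq\mm^k$. Let $I$ be a nonzero proper radical ideal, and let $h$ be its \emph{big height}, the largest height of a minimal prime of $I$. The \emph{symbolic powers} and the \emph{Waldschmidt constant} of $I$ are
$$I^{(n)}=\bigcap_{\pp\in\operatorname{Min}(I)}I^nR_\pp\cap R\qquad\text{and}\qquad \ahat(I)=\lim_{n\to\infty}\frac{\alpha(I^{(n)})}{n}.$$
If $I$ comes from a homogeneous ideal in a standard graded polynomial ring, then $\alpha(I^{(n)})$ is the least degree of a form vanishing to order $n$ along the zero set of $I$.

The uniform containment theorem of Ein--Lazarsfeld--Smith \cite{ELS} and Hochster--Huneke \cite{HoHu}, extended to all regular rings by Ma--Schwede \cite{MaSchwede} and Murayama \cite{Murayama}, states that $I^{(r(m+h-1))}\subseteq(I^{(m)})^r$ for all $m,r\geqslant1$. Comparing orders gives the Waldschmidt--Skoda bound
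\begin{align}\tag{WS}\label{eq.WS}
\ahat(I)\geqslant\frac{\alpha(I^{(m)})}{m+h-1}.
\end{align}
For points in projective space, Chudnovsky \cite{Chudnovsky} (when $m=1$) and Demailly \cite{Demailly} predicted the stronger bound
\begin{align}\tag{D}\label{eq.D}
\ahat(I)\geqslant\frac{\alpha(I^{(m)})+h-1}{m+h-1}.
\end{align}
Harbourne and Huneke \cite{HaHu} proposed to explain the extra term $h-1$ by a containment of ideals. The following general form of their problem was posed by Bisui, Grifo, H\`a and Nguy$\tilde{\text{\^e}}$n, both for homogeneous ideals and for ideals in regular local rings.

\begin{question}[{\cite[Question 3.1]{BGHN}}]\label{q.HH}
For $I$ radical of big height $h$, is it true for all $m,r\geqslant1$ that
\begin{align}\tag{HH}\label{eq.HH}
I^{(r(m+h-1))}\subseteq\mm^{r(h-1)}\big(I^{(m)}\big)^r\ ?
\end{align}
\end{question}

The \emph{stable} version of the question asks for (\ref{eq.HH}) only when $r\gg0$. Either version implies (\ref{eq.D}).

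There is much positive evidence in the standard graded case. The containment (\ref{eq.HH}) is known for squarefree monomial ideals \cite{CEHH}, and for star configurations and generic determinantal ideals \cite{BGHN}; see \cite{BGHN,Malara} for general points. Demailly's bound was recently proved for all finite sets of points, by H\`a and Sivakumar \cite{HaSivakumar} in characteristic zero and by Pokora and Szemberg \cite{PokoraSzemberg} in positive characteristic. Bisui, H\`a and Mahato \cite[Theorem 1.5]{BHM} then showed that every homogeneous radical ideal of big height $h\geqslant2$ in characteristic zero satisfies
\begin{align}\label{eq.BHM}
I^{(r(m+h-1))}\subseteq\mm^{r}\big(I^{(m)}\big)^r,
\end{align}
which is (\ref{eq.HH}) when $h=2$.

Less is known for local rings. In characteristic $2$, a counterexample to (\ref{eq.HH}) can be extracted from an example of Narasimhan \cite{Narasimhan}; see Remark \ref{rmk.charp}. That example depends on inseparability, as do the counterexamples of Eisenbud and Mazur \cite{EisenbudMazur} to the related containment $P^{(2)}\subseteq\mm P$.

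In this paper we settle the local case of Question \ref{q.HH}, together with its stable version, in all characteristics. The answer is negative by the largest possible margin: the bound (\ref{eq.WS}) admits no additive improvement at all.

\medskip

\noindent\textbf{Theorem \ref{thm.main}.} Let $R$ be any regular local ring and let $2\leqslant h<\dim R$. For every $M\geqslant1$ and $\varepsilon>0$, there is a prime ideal $P\subseteq R$ of height $h$ such that
$$\alpha(P^{(n)})=n+h-1\ \text{ for }1\leqslant n\leqslant M,\qquad \alpha(P^{(n)})<(1+\varepsilon)(n+h-1)\ \text{ for all }n\geqslant1.$$

\medskip

For a suitable $P$, it follows that (\ref{eq.HH}) fails for every $r\geqslant2$ (Corollary \ref{cor.HH}). The smallest case is already visible for the space curve $(t^5,t^6,t^{19})$, over any field (Example \ref{ex.space}). Theorem \ref{thm.main} also identifies the statement that should replace (\ref{eq.HH}): each factor of $\mm$ on the right costs one symbolic power on the left.

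\medskip

\noindent\textbf{Theorem \ref{thm.threshold}.} Let $2\leqslant h<\dim R$ and $m,r,b\geqslant1$. The least $n$ such that
$$I^{(n)}\subseteq\mm^b\big(I^{(m)}\big)^r$$
for all radical ideals $I\subseteq R$ of big height $h$ differs from $r(m+h-1)+b$ by at most $h-1$.

\medskip

The upper bound in this statement is a consequence of known containments; the lower bound is new. In particular, for every $\gamma>0$, the version of (\ref{eq.BHM}) with $\mm^{\lceil\gamma r\rceil}$ in place of $\mm^r$ fails in local rings (Corollary \ref{cor.region}).

The prime in Theorem \ref{thm.main} depends on $M$. In the second half of the paper, we ask how closely a single prime can follow the same pattern for all $n$.

\medskip

\noindent\textbf{Theorem \ref{thm.one}.} Let $\kk$ be a field of characteristic zero, let $h\geqslant2$ and let $c\geqslant0$ be an integer. There is a prime $P\subseteq\kk[[x,y_1,\dots,y_h]]$ of height $h$ with $\alpha(P^{(n)})=n+c$ for all $n\geqslant1$ if and only if $c\leqslant h-2$.

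\medskip

Thus a prime contained in $\mm^{h-1}$ can have Waldschmidt constant $1$. When $h\geqslant3$, one such prime violates (\ref{eq.HH}) for all $m\geqslant1$ and $r\geqslant2$ at once.

Over a field, our examples are defined by monomial curves, so they are homogeneous for a positive grading. That grading is not the standard one, and we do not settle Question \ref{q.HH} for the standard grading. What our results show about that case is that the grading cannot be dropped, either from (\ref{eq.D}) or from (\ref{eq.BHM}).

The primes in Theorem \ref{thm.main} are linked to a complete intersection, and belong to a class of ideals introduced by Northcott \cite{Northcott}. When $h=2$ they have the form described by Herzog \cite{Herzog}. We bound their symbolic powers from below by linkage, in an argument analogous to the punctured Combinatorial Nullstellensatz of Ball and Serra \cite{BallSerra}. We bound them from above by an explicit division algorithm over $\ZZ$. The existence part of Theorem \ref{thm.one} is proved by constructing a monic polynomial in $P^{(n)}$ one coefficient at a time. The restriction $c\leqslant h-2$ is a consequence of \cite[Theorem 1.4]{BHM}.

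\section{Failure of the containment in regular local rings}\label{sec.local}

Throughout this section, $(R,\mm)$ is a regular local ring with residue field $\kappa$, and $2\leqslant h<\dim R$. We make no assumption on the characteristic. Recall that order is a valuation, so $\alpha(JJ')=\alpha(J)+\alpha(J')$, and an ideal $J$ has the same order as its integral closure $\overline{J}$.

We will use the following classical description of a link.

\begin{lemma}[{\cite{Northcott}; see also \cite[Section 2.3]{BrunsHerzog}}]\label{lem.Northcott}
Let $u_1,\dots,u_h$ and $f_1,\dots,f_h$ be regular sequences in a Noetherian local ring. Suppose that $f_i=\sum_j\Phi_{ij}u_j$ for a matrix $\Phi=(\Phi_{ij})$. Then
$$(f_1,\dots,f_h):(u_1,\dots,u_h)=(f_1,\dots,f_h,\det\Phi).$$
\end{lemma}

We now define our ideals. Fix a regular system of parameters $x,y_1,\dots,y_h,z_1,\dots,z_e$ of $R$, where $e\geqslant0$. Fix integers $K\geqslant1$ and $A\geqslant2K$ such that $\gcd(K,A(A+1))=1$, and put
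$$A_1=A+1,\qquad A_2=\dots=A_h=A.$$
Reading indices modulo $h$, set
$$F_i=xy_i^K-y_{i+1}^{A_{i+1}}\quad(1\leqslant i\leqslant h),\qquad G=x^h-\prod_{i=1}^hy_i^{A_i-K},$$
and
$$J=(F_1,\dots,F_h),\qquad P=J+(G),\qquad\pp=(y_1,\dots,y_h),\qquad\qq=(y_1^K,\dots,y_h^K).$$
Since $A\geqslant2K$, we have
\begin{align}\label{eq.cong}
F_i\equiv xy_i^K\pmod{\qq^2}\qquad\text{and}\qquad G\equiv x^h\pmod{\qq}.
\end{align}

Modulo $x$, the $F_i$ are powers of the $y_i$ up to sign. Hence $x,F_1,\dots,F_h$ is a regular sequence, in any order. We can write $F_i=\sum_j\Phi_{ij}y_j^K$, where $\Phi_{ii}=x$, $\Phi_{i,i+1}=-y_{i+1}^{A_{i+1}-K}$, and all other entries are zero. The determinant of $\Phi$ is $G$, so Lemma \ref{lem.Northcott} gives
\begin{align}\label{eq.link}
P=J:\qq.
\end{align}

The polynomials $F_i$ and $G$ are homogeneous for suitable weights. To see this, put
$$\eta=\frac{K}{A-K}.$$
The affine map whose $(i+1)$-st coordinate at $(w_1,\dots,w_h)$ is $(1+Kw_i)/A_{i+1}$ is a contraction of the cube $[0,1/(A-K)]^h$ to itself. Its unique fixed point has positive rational coordinates $w_i$, and they satisfy
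\begin{align}\label{eq.weights}
A_{i+1}w_{i+1}=1+Kw_i\leqslant1+\eta.
\end{align}
Give $x$ weight $1$ and $y_i$ weight $w_i$. Then $F_i$ is homogeneous of weight $1+Kw_i$. Summing the equalities in (\ref{eq.weights}) over $i$ shows that $G$ is homogeneous of weight $h$.

\begin{lemma}\label{lem.prime}
The ideal $P$ is a prime of height $h$ that contains none of $x,y_1,\dots,y_h$.
\end{lemma}

\begin{proof}
By (\ref{eq.link}), $R/P$ embeds in $(R/J)^h$. Thus every associated prime of $P$ is an associated prime of $J$, so it has height $h$ and does not contain $x$. Such a prime contains no $y_i$ either, since a prime containing $y_i$ and $G$ contains $x$. It remains to show that $P$ is prime.

Consider first the ideal $P_0$ generated by the same binomials in the polynomial ring $S=\kappa[x,y_1,\dots,y_h]$. It is homogeneous for positive weights. The previous paragraph, applied to the localization of $S$ at the origin, therefore shows that $xy_1\cdots y_h$ is a nonzerodivisor on $S/P_0$. After inverting this element, $G$ lies in the ideal generated by the $F_i$. Hence $S/P_0$ embeds in the group algebra $\kappa[\ZZ^{h+1}/L]$, where $L$ is spanned by the vectors
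$$v_i={\bf e}_0+K{\bf e}_i-A_{i+1}{\bf e}_{i+1}\qquad(1\leqslant i\leqslant h).$$

We claim that the $v_i$ are linearly independent modulo every prime number $\ell$. A relation $\sum c_iv_i=0$ over $\ZZ/\ell$ means that
$$\sum_{i=1}^hc_i=0\qquad\text{and}\qquad Kc_i=A_ic_{i-1}\ \text{ for all }i.$$
If $\ell$ divides $K$, then it divides no $A_i$, and all $c_i$ vanish. Otherwise, put $\lambda=A/K\in\ZZ/\ell$, so that $c_i=\lambda^{i-1}c_1$ for $1\leqslant i\leqslant h$. Suppose that $c_1\neq0$. Then $1+\lambda+\dots+\lambda^{h-1}=0$, and so $\lambda^h=1$. The equation for $i=1$ reads $K=(A+1)\lambda^{h-1}$. Multiplying it by $\lambda$ gives $A=A+1$, which is absurd. The claim follows. Thus $\ZZ^{h+1}/L\cong\ZZ$, and $S/P_0$ is a domain of dimension one.

We now return to $R$. Scale the weights of $x,y_1,\dots,y_h$ to be integers, and give each $z_j$ weight $1$. Let $\mathcal F_k$ be the ideal generated by the monomials in the parameters of weight at least $k$. If $w$ is the largest weight, then $\mm^k\subseteq\mathcal F_k\subseteq\mm^{\lceil k/w\rceil}$. Hence the induced filtration on $R/P$ is separated, and its associated graded ring $\Gamma$ has dimension $\dim R/P=e+1$. The generators of $P$ are homogeneous binomials in the parameters, so $\Gamma$ is a quotient of $(S/P_0)[z_1,\dots,z_e]$. The latter is a domain of dimension $e+1$, so it equals $\Gamma$. Therefore $R/P$ is a domain.
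\end{proof}

The next two lemmas bound the orders of the symbolic powers of $P$ from below and from above.

\begin{lemma}\label{lem.lower}
For all $n\geqslant1$, we have $P^{(n)}\subseteq(x^{n+h-1})+\qq$. In particular,
$$\alpha(P^{(n)})\geqslant\min\{n+h-1,K\}.$$
\end{lemma}

\begin{proof}
We have $P\qq\subseteq J\subseteq P\cap\qq$. Since $\qq\not\subseteq P$ and $G\notin\pp$, it follows that
$$JR_P=PR_P\qquad\text{and}\qquad JR_\pp=\qq R_\pp.$$
The ideal $J^n$ is a power of a complete intersection, so it is unmixed, and its associated primes are $P$ and $\pp$. Localizing at these two primes shows that $P^{(n)}\qq^n\subseteq J^n$.

Let $g\in P^{(n)}$, and put $J'=(F_1^n,F_2,\dots,F_h)$, an ideal that contains $J^n$. Then $gy_1^{K(n-1)}\in J':\qq$. The generators of $J'$ are expressed in terms of those of $\qq$ by the matrix obtained from $\Phi$ by multiplying its first row by $F_1^{n-1}$. By Lemma \ref{lem.Northcott}, there is $a\in R$ such that
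$$gy_1^{K(n-1)}-aF_1^{n-1}G\in J'.$$
Multiply this element by $x^{n-1}$. By (\ref{eq.cong}), we have $(xy_1^K)^{n-1}\equiv F_1^{n-1}$ modulo $\qq^n$. Moreover, $\qq^nR_\pp=J^nR_\pp\subseteq J'R_\pp$. Hence
$$(g-ax^{n-1}G)\,F_1^{n-1}\in J'R_\pp.$$
Since $F_1$ is a nonzerodivisor modulo $(F_2,\dots,F_h)$, this implies that $g-ax^{n-1}G$ lies in $JR_\pp=\qq R_\pp$. As $\qq$ is $\pp$-primary, $g-ax^{n-1}G\in\qq$. Using (\ref{eq.cong}) once more, we get $g\equiv ax^{n+h-1}$ modulo $\qq$.
\end{proof}

\begin{lemma}\label{lem.upper}
For all $n\geqslant1$, we have
$$\alpha(P^{(n)})\leqslant(n-1)\max_iA_iw_i+\sum_{i=1}^h(A_i-1)w_i<(1+\eta)(n+h-1).$$
\end{lemma}

\begin{proof}
The second inequality follows from (\ref{eq.weights}). Denote the middle term by $B$.

We work in $\ZZ[x,y_1,\dots,y_h]$, treating $x$ and the $y_i$ as variables. Call a monomial $x^ay^\beta$ \emph{reduced} if $\sum_i\lfloor\beta_i/A_i\rfloor\leqslant n-1$. For a reduced monomial, the weight of $y^\beta$ is at most $B$.

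Suppose that $x^ay^\beta$ is not reduced. Choose integers $0\leqslant k_i\leqslant\lfloor\beta_i/A_i\rfloor$ with sum $n$. The polynomial
$$x^a\prod_{i=1}^hy_i^{\beta_i-k_iA_i}\big(y_i^{A_i}-xy_{i-1}^K\big)^{k_i}$$
lies in $(F_1,\dots,F_h)^n$. It is the sum of $x^ay^\beta$ and terms that have the same weight, have a larger exponent of $x$, and are divisible by some $y_i$. Modulo $(F_1,\dots,F_h)^n$, we may therefore replace $x^ay^\beta$ by terms of this kind.

Apply these replacements to $G^n$, treating monomials in increasing order of their exponent of $x$. All monomials that occur have weight $hn$, so that exponent is at most $hn$ and the process stops. The term $x^{hn}$ is never affected. We obtain a homogeneous polynomial $H$ of weight $hn$, all of whose monomials are reduced, with
$$H\equiv G^n\pmod{(F_1,\dots,F_h)^n}\qquad\text{and}\qquad H\equiv x^{hn}\pmod{(y_1,\dots,y_h)}.$$
Let $a$ be the least exponent of $x$ in a monomial of $H$, and write $H=x^af$. Then $D=hn-a$ is the weight of the $y$-part of a reduced monomial, so $D\leqslant B$.

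Now map these polynomials to $R$. We have $x^af\in P^n$ and $x\notin P$, so $f\in P^{(n)}$. The image of $f$ in the regular local ring $R/\pp$ is $x^D$. Hence $f\notin\mm^{D+1}$, and $\alpha(P^{(n)})\leqslant D\leqslant B$.
\end{proof}

Our first main result follows by choosing the parameters.

\begin{theorem}\label{thm.main}
Let $R$ be a regular local ring and let $2\leqslant h<\dim R$. For every $M\geqslant1$ and $\varepsilon>0$, there is a prime ideal $P\subseteq R$ of height $h$ such that
\begin{enumerate}
\item $\alpha(P^{(n)})=n+h-1$ for $1\leqslant n\leqslant M$;
\item $\alpha(P^{(n)})<(1+\varepsilon)(n+h-1)$ for all $n\geqslant1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose an odd integer $K\geqslant M+h-1$. Then choose $A\geqslant2K$ with $A\equiv1\pmod K$, so large that $\eta\leqslant\min\{\varepsilon,1/(M+h-1)\}$. Since $A(A+1)\equiv2\pmod K$, the construction above applies, and $P$ is a prime of height $h$ by Lemma \ref{lem.prime}. Part (2) is Lemma \ref{lem.upper}. For $n\leqslant M$, the same lemma gives $\alpha(P^{(n)})<n+h$, while Lemma \ref{lem.lower} gives $\alpha(P^{(n)})\geqslant n+h-1$.
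\end{proof}

As a consequence, the local case of Question \ref{q.HH} has a negative answer.

\begin{corollary}\label{cor.HH}
Let $2\leqslant h<\dim R$ and $m\geqslant1$. There is a prime $P\subseteq R$ of height $h$ such that
$$P^{(r(m+h-1))}\not\subseteq\overline{\mm^{r(h-1)}\big(P^{(m)}\big)^r}\qquad\text{for all }r\geqslant2.$$
Moreover, for every $\gamma>0$ there is a prime $P\subseteq R$ of height $h$ such that
$$\ahat(P)<\frac{\alpha(P^{(m)})+\gamma}{m+h-1}.$$
\end{corollary}

\begin{proof}
Write $\mu=m+h-1$. Apply Theorem \ref{thm.main} with $M=m$ and $\varepsilon=1/(3\mu)$, so that $\alpha(P^{(m)})=\mu$. For $r\geqslant2$, we have $\varepsilon(r\mu+h-1)\leqslant(r+1)/3\leqslant(r-1)(h-1)$. Therefore
$$\alpha(P^{(r\mu)})<(1+\varepsilon)(r\mu+h-1)\leqslant r\mu+r(h-1)=\alpha\big(\mm^{r(h-1)}(P^{(m)})^r\big),$$
which proves the first statement. For the second, take $\varepsilon<\gamma/\mu$ instead. Then $\ahat(P)\leqslant1+\varepsilon<(\mu+\gamma)/\mu$.
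\end{proof}

\begin{example}\label{ex.space}
Let $\kk$ be any field and let $R=\kk[[x,y_1,y_2]]$. Take $h=2$, $K=1$ and $A=4$. Then
$$P=\big(xy_1-y_2^4,\ xy_2-y_1^5,\ x^2-y_1^4y_2^3\big)$$
is the ideal of the curve $(x,y_1,y_2)=(t^{19},t^5,t^6)$, and $(w_1,w_2)=(5/19,6/19)$. Lemma \ref{lem.upper} gives $\alpha(P^{(n)})\leqslant(25n+13)/19$. For $r\geqslant2$, this shows that $\alpha(P^{(2r)})<3r=\alpha(\mm^rP^r)$. Hence
$$P^{(2r)}\not\subseteq\mm^rP^r\qquad\text{for all }r\geqslant2.$$
For instance, $P^{(4)}\not\subseteq\mm^2P^2$. By (\ref{eq.BHM}), this cannot happen for a set of points in the complex projective plane.
\end{example}

We next determine which containments do hold for all radical ideals. We need two known facts about a radical ideal $I\subseteq R$ of big height $h$. The first is the Zariski--Nagata theorem \cite[(38.3)]{Nagata}, which gives $I^{(n)}\subseteq\mm^n$. The second is the containment
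\begin{align}\label{eq.Johnson}
I^{(n_1+\dots+n_k+k(h-1))}\subseteq I^{(n_1)}\cdots I^{(n_k)}\qquad\text{for all }n_1,\dots,n_k\geqslant1,
\end{align}
proved by Johnson \cite{Johnson} in equal characteristic and by Murayama \cite{Murayama} for all regular rings.

\begin{theorem}\label{thm.threshold}
Let $2\leqslant h<\dim R$, let $m,r,b,n\geqslant1$, and put $n_0=r(m+h-1)+b$.
\begin{enumerate}
\item If $n\geqslant n_0+h-1$, then $I^{(n)}\subseteq\mm^b(I^{(m)})^r$ for every radical ideal $I\subseteq R$ of big height $h$. If $n\geqslant n_0$, then $I^{(n)}\subseteq\overline{\mm^b(I^{(m)})^r}$ for every such ideal.
\item If $n<n_0-h+1$, then $P^{(n)}\not\subseteq\overline{\mm^b(P^{(m)})^r}$ for some prime $P\subseteq R$ of height $h$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\mu=m+h-1$. Applying (\ref{eq.Johnson}) to the $r+1$ integers $b,m,\dots,m$ gives
$$I^{(n_0+h-1)}\subseteq I^{(b)}\big(I^{(m)}\big)^r\subseteq\mm^b\big(I^{(m)}\big)^r.$$
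Now let $f\in I^{(n_0)}$. Then $f^b\in I^{(n_0b)}\subseteq\mm^{n_0b}$, and $f^{r\mu}\in I^{(n_0r\mu)}\subseteq(I^{(m)})^{n_0r}$ by (\ref{eq.Johnson}). Hence $f^{n_0}=f^bf^{r\mu}$ lies in $(\mm^b(I^{(m)})^r)^{n_0}$, so $f$ is integral over $\mm^b(I^{(m)})^r$. This proves (1).

For (2), apply Theorem \ref{thm.main} with $M=\max\{m,n\}$. The resulting prime satisfies
$$\alpha(P^{(n)})=n+h-1<n_0=\alpha\big(\mm^b(P^{(m)})^r\big).\qedhere$$
\end{proof}

The error $h-1$ disappears in the stable range, where we obtain an exact threshold.

\begin{corollary}\label{cor.region}
Let $2\leqslant h<\dim R$ and $m\geqslant1$, and let $a,\gamma>0$ be real numbers. Consider the containment
$$I^{(\lceil ar\rceil)}\subseteq\mm^{\lceil\gamma r\rceil}\big(I^{(m)}\big)^r.$$
If $a>m+h-1+\gamma$, then for all $r\gg0$ it holds for every radical ideal of big height $h$. If $a<m+h-1+\gamma$, then there is a prime of height $h$ for which it fails for all $r\gg0$.
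\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm.threshold}(1). For the second, apply Theorem \ref{thm.main} with $M=m$ and with $\varepsilon$ so small that $(1+\varepsilon)a<m+h-1+\gamma$. The left hand side has order at most $(1+\varepsilon)(ar+h)$, and the right hand side has order at least $(m+h-1+\gamma)r$.
\end{proof}

\begin{remark}\label{rmk.resurgence}
The resurgence $\rho(I)=\sup\{n/r\mid I^{(n)}\not\subseteq I^r\}$ was introduced by Bocci and Harbourne \cite{BocciHarbourne}. By \cite[Theorem 1.2]{BHM}, it is strictly less than $h$ whenever $I$ is radical of big height $h\geqslant2$. The prime in Theorem \ref{thm.main} has $\alpha(P)=h$, so $P^{(n)}\not\subseteq P^r$ as soon as $(1+\varepsilon)(n+h-1)\leqslant hr$. Thus $\rho(P)\geqslant h/(1+\varepsilon)$. In particular, the resurgences of space monomial curves come arbitrarily close to $2$.
\end{remark}

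\section{Primes with Waldschmidt constant one}\label{sec.one}

The Waldschmidt constant of a radical ideal is at least $1$, and equality holds for every ideal that contains a regular parameter. Theorem \ref{thm.main} produces primes of order $h$ whose Waldschmidt constants are arbitrarily close to $1$. This suggests the following question.

\begin{question}\label{q.one}
How large can the order of a prime of height $h$ with Waldschmidt constant $1$ be?
\end{question}

Bisui, H\`a and Mahato \cite[Theorem 1.4]{BHM} proved that if $I$ is a nonzero proper radical ideal of big height $h\geqslant2$ in a regular domain, and $v$ is a discrete valuation that is nonnegative on the ring and positive on $I$, then $v(I)<h\lim_{n}v(I^{(n)})/n$. Taking $v$ to be the order, we get
\begin{align}\label{eq.strict}
\alpha(I)<h\,\ahat(I).
\end{align}
So the answer to Question \ref{q.one} is at most $h-1$. In this section we show that it is exactly $h-1$, over every field. In characteristic zero, we compute the orders of all the symbolic powers of our examples.

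Let $\kk$ be a field, let $R=\kk[[x,y_1,\dots,y_h]]$, and let $1\leqslant c\leqslant h-2$. Choose pairwise coprime integers $n_1,\dots,n_h>c$ and positive integers $b_1,\dots,b_h$ such that
\begin{align}\label{eq.parameters}
b_1\geqslant c,\qquad cb_i<n_i\ \text{ for }i\geqslant2,\qquad\theta:=\sum_{i=2}^h\frac{b_i}{n_i}-\frac{b_1}{n_1}>\frac{h-1}{c+1}.
\end{align}
Such a choice is possible. Indeed, if $b_1=c$ and $b_i=\lfloor(n_i-1)/c\rfloor$ for $i\geqslant2$, then $\theta$ tends to $(h-1)/c$ as the $n_i$ tend to infinity. Note that (\ref{eq.parameters}) implies $\theta>1$.

Put $N=n_1\cdots n_h$. For the rest of the paper, $P$ denotes the kernel of the map
$$R\longrightarrow\kk[[t]],\qquad x\longmapsto t^{N\theta},\qquad y_i\longmapsto t^{N/n_i}.$$
It is a prime of height $h$. We give $x$ weight $\theta$ and $y_i$ weight $1/n_i$.

\begin{lemma}\label{lem.order}
We have $P\subseteq\mm^{c+1}$.
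\end{lemma}

\begin{proof}
If a monomial occurs in an element of $P$, then so does another monomial of the same weight. It therefore suffices to show that if $x^jy^\beta$ has total degree at most $c$ and has the same weight as $x^{j'}y^{\beta'}$, then the two monomials are equal.

After cancelling a power of $x$, we may assume that $j=0$ or $j'=0$. If $j'>0$, then $j=0$, and $y^\beta$ has weight at most $c/\min_in_i<1<\theta$, a contradiction. Thus $j'=0$.

Put $\delta_1=\beta_1-jb_1$, and $\delta_i=\beta_i+jb_i$ for $i\geqslant2$. The equality of weights says that
$$\sum_{i=1}^h\frac{\beta_i'-\delta_i}{n_i}=0.$$
The $n_i$ are pairwise coprime, so every summand is an integer. We have $\delta_1\leqslant c<n_1$, and $\delta_i\leqslant cb_i<n_i$ for $i\geqslant2$. Hence every summand is greater than $-1$, and so all of them vanish. That is, $\beta_i'=\delta_i$ for all $i$. If $j\geqslant1$, then $\delta_1\leqslant(c-1)-b_1<0$, which is impossible. Therefore $j=0$ and $\beta'=\beta$.
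\end{proof}

To construct elements of small order in the symbolic powers of $P$, we use the graded rings
$$T=\kk[y_1,\dots,y_h]\qquad\text{and}\qquad T'=T[y_1^{-1}].$$
Let $Q\subseteq T'$ be the ideal generated by the binomials $y_i^{n_i}-y_1^{n_1}$ for $i\geqslant2$, each of which has weight $1$.

\begin{lemma}\label{lem.interpolate}
Let $k\geqslant1$. Every homogeneous element of $T'$ of weight $\omega\geqslant k+h-2$ is congruent modulo $Q^k$ to a homogeneous element of $T$ of weight $\omega$.
\end{lemma}

\begin{proof}
Suppose first that $k=1$, and consider a monomial $y^\beta\in T'$ of weight at least $h-1$. Replacing $y_i^{n_i}$ by $y_1^{n_1}$ as often as possible, we may assume that $\beta_i<n_i$ for all $i\geqslant2$. Then $y_2^{\beta_2}\cdots y_h^{\beta_h}$ has weight less than $h-1$. Hence $\beta_1>0$, and $y^\beta\in T$.

Now let $k\geqslant2$. By induction, after subtracting an element of $T$ of weight $\omega$, we may assume that the given element lies in $Q^{k-1}$. Write it as $\sum g_\lambda p_\lambda$, where each $p_\lambda\in T$ is a product of $k-1$ of the generators of $Q$, and $g_\lambda\in T'$ is homogeneous of weight $\omega-k+1\geqslant h-1$. The case $k=1$ applies to each $g_\lambda$, and this proves the lemma.
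\end{proof}

Set $\xi=y_1^{-b_1}y_2^{b_2}\cdots y_h^{b_h}\in T'$, an element of weight $\theta$, and consider the ideal
$$P'=QT'[x]+(x-\xi)\subseteq T'[x].$$
The generators of $P'$ lie in $PR[y_1^{-1}]$, and $y_1\notin P$. Consequently,
\begin{align}\label{eq.contract}
(P')^n\cap T[x]\subseteq P^{(n)}\qquad\text{for all }n\geqslant1.
\end{align}

\begin{lemma}\label{lem.monic}
For all $n\geqslant1$, we have $\alpha(P^{(n)})\leqslant n+c$.
\end{lemma}

\begin{proof}
Put $D=n+c$. We look for a polynomial
$$f=\sum_{j=0}^Da_jx^{D-j}\in(P')^n,$$
where $a_0=1$ and $a_j\in T$ is homogeneous of weight $j\theta$. Expanding in powers of $x-\xi$ gives
$$f=\sum_{j=0}^De_j(x-\xi)^{D-j},\qquad\text{where}\qquad e_j=a_j+\sum_{i=0}^{j-1}\binom{D-i}{j-i}a_i\xi^{j-i}.$$
The terms with $j\leqslant c$ lie in $(P')^n$ automatically. It is therefore enough to arrange that $e_j\in Q^{j-c}$ for $c<j\leqslant D$.

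Set $a_1=\dots=a_c=0$. Let $j=c+k$ with $k\geqslant1$, and suppose that $a_0,\dots,a_{j-1}$ have been chosen. Then $e_j-a_j$ is a known homogeneous element of $T'$, and by (\ref{eq.parameters}) its weight is
$$j\theta=(c+1)\theta+(k-1)\theta\geqslant(h-1)+(k-1).$$
By Lemma \ref{lem.interpolate}, we can choose $a_j\in T$ of weight $j\theta$ so that $e_j\in Q^k$.

This constructs $f$, and $f\in P^{(n)}$ by (\ref{eq.contract}). For $j\geqslant1$, the coefficient $a_j$ has positive weight, so $f\equiv x^D$ modulo $(y_1,\dots,y_h)$. Hence $f\notin\mm^{D+1}$.
\end{proof}

Lemmas \ref{lem.order} and \ref{lem.monic} show that $\alpha(P)=c+1$ and $\ahat(P)=1$ over every field. Taking $c=h-2$ answers Question \ref{q.one} for $h\geqslant3$; for $h=2$, the value $h-1=1$ is attained by $(y_1,y_2)$. In characteristic zero we can say more.

\begin{theorem}\label{thm.one}
Let $\kk$ be a field of characteristic zero, let $h\geqslant2$ and let $c\geqslant0$ be an integer. There is a prime $P\subseteq\kk[[x,y_1,\dots,y_h]]$ of height $h$ such that
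$$\alpha(P^{(n)})=n+c\qquad\text{for all }n\geqslant1$$
if and only if $c\leqslant h-2$.
\end{theorem}

\begin{proof}
If such a prime exists, then $\alpha(P)=c+1$ and $\ahat(P)=1$, so $c\leqslant h-2$ by (\ref{eq.strict}).

Conversely, for $c=0$ we take the ideal $(y_1,\dots,y_h)$. For $1\leqslant c\leqslant h-2$, let $P$ be the prime constructed above. By Lemma \ref{lem.monic}, it suffices to prove that $\alpha(P^{(n)})\geqslant n+c$. We use induction on $n$, the case $n=1$ being Lemma \ref{lem.order}. Let $n\geqslant2$, and let $g\in P^{(n)}$ be nonzero, of order $d\geqslant1$. All first partial derivatives of $g$ lie in $P^{(n-1)}$. Since $\kk$ has characteristic zero, one of them has order exactly $d-1$. Thus $d-1\geqslant n-1+c$.
\end{proof}

\begin{corollary}\label{cor.single}
Let $\kk$ be a field of characteristic zero and let $h\geqslant3$. There is a monomial curve whose ideal $P\subseteq\kk[[x,y_1,\dots,y_h]]$ satisfies
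$$P^{(r(m+h-1))}\not\subseteq\overline{\mm^{b}\big(P^{(m)}\big)^r}\qquad\text{for all }m,r\geqslant1\text{ and }b\geqslant r+h-1.$$
In particular, $P$ violates {\rm(\ref{eq.HH})} for all $m\geqslant1$ and all $r\geqslant2$.
\end{corollary}

\begin{proof}
Take the prime in the proof of Theorem \ref{thm.one}, with $c=h-2$. The left hand side has order $r(m+h-1)+h-2$, and the right hand side has order $b+r(m+h-2)$. The second number is the larger one when $b\geqslant r+h-1$. For the last statement, observe that $r(h-1)-(r+h-1)=(r-1)(h-2)-1\geqslant0$ when $r\geqslant2$.
\end{proof}

\begin{example}\label{ex.four}
Take $h=3$, $c=1$, $(n_1,n_2,n_3)=(5,3,4)$ and $(b_1,b_2,b_3)=(2,2,3)$. Then $\theta=61/60$, and (\ref{eq.parameters}) holds. Thus, in characteristic zero, the ideal $P$ of the curve $(t^{61},t^{12},t^{20},t^{15})$ satisfies $\alpha(P^{(n)})=n+1$ for all $n\geqslant1$. Its Waldschmidt constant is $1$, whereas (\ref{eq.D}) with $m=1$ would require it to be at least $4/3$.
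\end{example}

\begin{remark}\label{rmk.Rees}
In characteristic zero, the primes of this section have non-Noetherian symbolic Rees algebras. Otherwise, there would be an integer $k$ with $P^{(kn)}=(P^{(k)})^n$ for all $n$, and comparing orders would give $c=0$. Monomial curves with this property were first found by Goto, Nishida and Watanabe \cite{GNW}. In our examples the obstruction is simply that the Waldschmidt constant is not attained.
\end{remark}

\begin{remark}\label{rmk.charp}
In characteristic $p>0$, the Waldschmidt constant of the same primes is attained. Let $q$ be a power of $p$ with $q\theta\geqslant q+h-2$. By Lemma \ref{lem.interpolate}, there is $a\in T$ of weight $q\theta$ with $\xi^q-a\in Q^q$. Then
$$x^q-a=(x-\xi)^q+(\xi^q-a)\in(P')^q,$$
so $\alpha(P^{(q)})=q$ by (\ref{eq.contract}). The hypersurface $x^q=a$ has multiplicity $q$ both at the origin and along the curve, although the curve lies on no hypersurface of multiplicity at most $c$.

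This extends the example of Narasimhan \cite{Narasimhan}, who found, in characteristic $2$, a monomial curve in four-space that lies in the singular locus of a hypersurface of multiplicity two but on no smooth hypersurface. The ideal of his curve has height $3$, order $2$ and Waldschmidt constant $1$, so it violates (\ref{eq.D}), and hence also (\ref{eq.HH}).
\end{remark}

\end{document}
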